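\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\ta}{{\mathrm a}}
\newcommand{\tr}{{\mathrm r}}
\newcommand{\Oi}{O(\epsilon^\infty)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Discretized Fast-Slow Systems near Canard Explosions:\\ the Critical Step Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small the step size $h$ of a Runge--Kutta method must be, relative to the time scale separation $\epsilon$, to reproduce a canard explosion generated by a jump connection in a planar analytic system. A canard cycle persists as an attracting invariant curve if $h/\epsilon$ stays below $2\pi\tau/I$. Here $I$ is the slow divergence integral of its repelling part and $\tau$ is the distance to the nearest complex singularity of the connection. Above an integer multiple $k$ of this value the cycle persists for no parameter, and the scheme has chaotic orbits of macroscopic size. We show that $k$ is finite for every method if the singularity is a simple pole of the slow equation, and for every explicit method in the polynomial Li\'enard case. In the pole case $k=1$ for the Euler, midpoint, trapezoidal and classical fourth-order methods, so the threshold is sharp and the same for all of them. Beyond it, typical numerical orbits choose between two types of oscillation by asymptotically independent coin tosses, whose bias obeys an arcsine law.
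\end{abstract}

\section{Introduction}

The subject of this paper is the planar map
\begin{equation}\label{RK}
F(z)=z+h\sum_i b_iV(Z_i),\qquad Z_i=z+h\sum_j a_{ij}V(Z_j),
\end{equation}
produced by a Runge--Kutta method with step size $h>0$, real coefficients and $\sum_i b_i=1$. For implicit methods we take the stages close to $z$. The vector field $V=(f,\epsilon g)$ belongs to the analytic fast-slow system
\begin{equation}\label{ODE}
x'=f(x,y,\lambda),\qquad y'=\epsilon g(x,y,\lambda),\qquad 0<\epsilon\ll1 .
\end{equation}

Engel and Kuehn \cite{EK19} proved that the explicit Euler method reproduces the passage through a transcritical singularity when $h<\epsilon$. They asked which relation between $h$ and $\epsilon$ is really required, and for which schemes, and they singled out canard explosions as an open case. Discretized folds and pitchforks are treated in \cite{NS13,AEK19}. For these local passages, the formal embedding theory of Jelbart and Kuehn \cite{JK24} shows that $h$ need not be small relative to $\epsilon$. A canard explosion \cite{DR96,KS01}, however, occupies an exponentially small parameter interval, which formal approximations do not resolve.

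The work on discrete canards known to us concerns the slow passage from an attracting to a repelling branch. It includes canard solutions of analytic difference equations \cite{ER03,FS03}, entry-exit relations \cite{EJ20}, maximal canards of the Kahan method \cite{EKPS22}, and the shift of the local canard threshold under Runge--Kutta methods \cite{Lu26}. It does not describe what becomes of the family of limit cycles.

In the plane, canard cycles have two generic mechanisms, the Hopf mechanism and the jump mechanism \cite{DR07,DDR21}. We answer the question of Engel and Kuehn for the second. Theorem~\ref{main} shows that a condition $h=O(\epsilon)$ is both sufficient and necessary, and identifies the critical ratio
\[
h/\epsilon=2\pi\tau/I
\]
exactly for the standard methods when the singularity is a pole. The reason is that the scheme samples the fast jump with frequency $2\pi/h$. This causes an error of size about $e^{-2\pi\tau/h}$ that depends on the position of the time grid, and the repelling branch amplifies it by $e^{I/\epsilon}$. Raising the order of the method does not remove the restriction.

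Fiedler and Scheurle \cite{FS96} found that discretizing a homoclinic loop creates chaos in an exponentially thin layer. Here the parameter window is thin as well, but the chaos is of order one in phase space and is seen by typical orbits.

Several ideas in the proof are borrowed. Comparing a forward and a backward contraction on one section is the method of Dumortier and Roussarie. Computing a splitting from a periodic function near a complex singularity is due to Lazutkin; see \cite{Ge99}. Circle maps with logarithmic singularities are known from forced homoclinic loops \cite{TW12}. Our non-vanishing argument for polynomials is in the spirit of the classical proofs that polynomials do not embed in flows \cite{Ba62}.

Section~\ref{sec:cont} contains the hypotheses, an example and the estimates for flows. Section~\ref{sec:disc} states the main result. We interpolate the map in Section~\ref{sec:interp} and construct transition maps in Section~\ref{sec:trans}. The splitting is bounded from above in Section~\ref{sec:split} and from below in Section~\ref{sec:scaling}. Section~\ref{sec:proof} assembles the proof, and Section~\ref{sec:out} lists what remains open.

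\section{Canard explosion in continuous time}\label{sec:cont}

Let $f,g$ be holomorphic on an open, conjugation-invariant set $\mathcal O\subset\mathbb C^3$ and real for real arguments. All singular objects refer to $\lambda=0$ and lie in $\mathcal O$. A point of the critical manifold $S=\{f=0\}$ is a \emph{jump point} if $f_x=0$ and $f_{xx}f_yg>0$ there.

A singular orbit is \emph{regular} if it is a finite alternating chain of fast orbits and slow segments with the following properties. Each fast orbit lands at a point where $f_x<0$. Each slow segment satisfies $g\neq0$ and stays in $\{f_x<0\}$ until it ends at a jump point. The next fast orbit issues from that point.

\subsection{Dynamics near a jump connection}

\begin{itemize}
\item[(H1)] A fast orbit $(x_0(t),0)$ runs from a jump point $p_\ta$ to a jump point $p_\tr$ of the time-reversed system, and
\[
\beta:=(f_\lambda/f_y)(p_\tr)-(f_\lambda/f_y)(p_\ta)\ne0 .
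\]
\end{itemize}
Reflections of $x,y,\lambda$ commute with \eqref{RK}, so we assume $x_0'>0$, $g(p_\tr)<0$ and $\beta>0$. Fix a point $z_\ta$ on the attracting branch leading to $p_\ta$, with $g\neq0$ from $z_\ta$ to $p_\ta$. Let $\mathcal B$ be the open set of points off $S$ from which a regular singular orbit leads to $p_\ta$ and has $z_\ta$ in the interior of its last slow segment. Write $q(s)$ for the point of height $s<0$ on the repelling branch issuing from $p_\tr$, and put
\[
J=-\int_{z_\ta}^{p_\ta}\frac{f_x}{g}\,\rmd y>0,\qquad I(s)=\int_0^s\frac{f_x}{g}(q(y))\,\rmd y .
\]
\begin{itemize}
\item[(H2)] There is a compact interval $\mathcal I\subset(-\infty,0)$ such that $f_x>0>g$ at $q(y)$ for $\min\mathcal I\le y<0$. For $s\in\mathcal I$ and $\sigma=\pm$, the fast orbit leaving $q(s)$ in direction $\sigma$ lies in $\mathcal B$. Its landing point $q_\sigma(s)$ satisfies $g(q_\sigma(s))\neq g(q(s))$, and $I(s)<J$.
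\end{itemize}
Thus $I>0>I'$, and (H2) persists on a slightly larger interval. The connection, the repelling branch down to $q(s)$ and the regular return in direction $\sigma$ form a simple closed curve, the \emph{canard cycle} $\Gamma_\sigma(s)$.

For comparison we recall the behaviour of the flow. It is an instance of the theory in \cite{DR07,DDR21} and is not used below.

\begin{theorem}\label{classic}
There is $\lambda_*(\epsilon)\to0$ with the following property. If $s\in\mathcal I$ and $\lambda=\lambda_*+\sigma e^{-(I(s)+o(1))/\epsilon}$, then \eqref{ODE} has an attracting limit cycle that converges to $\Gamma_\sigma(s)$ as $\epsilon\to0$.
\end{theorem}

The last hypothesis concerns the connection in complex time, with a suitable choice of the time origin.
\begin{itemize}
\item[(H3)] For some $\tau>0$, the solution $x_0$ continues holomorphically to all points of the strip $|\Im t|\le\tau$ other than $\pm i\tau$, with $(x_0(t),0,0)\in\mathcal O$. At $i\tau$ one of the following holds.
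\begin{itemize}
\item[(a)] \emph{Pole.} $x_0$ is holomorphic at $i\tau$ with value $x_*$. Near $(x_*,0,0)$ the set $\mathcal O$ contains all points with $x\ne x_*$, the functions $f$ and $(x-x_*)g$ are holomorphic, and the latter does not vanish.
\item[(b)] \emph{Li\'enard.} $x_0(t)\to\infty$ as $t\to i\tau$. Here $f(x,0,0)$ is a polynomial of degree $n\geq3$, the difference $f-f(x,0,0)$ is a linear combination of $y$ and $\lambda x$, and $g$ is a non-constant affine function of $x$. In this case the method is assumed to be explicit.
\end{itemize}
\end{itemize}
Poles as in (a) occur in sigmoidal kinetics such as $g=\tanh x-y$. Moreover, any system satisfying (H1) and (H2) satisfies (a) after an arbitrarily small perturbation. It suffices to add to $g$ a small non-zero multiple of $(x-x_*)^{-1}+(x-\bar x_*)^{-1}$, with $x_*=x_0(i\tau)$ and $\tau$ small.

\paragraph{Example.} Let $\Pi(x)=(x^2-1)^2(x-2)$, $u=x+\frac12$, and, for small $\nu\geq0$,
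\begin{equation}\label{example}
f=y-\Pi(x)+\lambda x,\qquad g=-u-\frac{\nu^2u}{u^2+\nu^2}.
\end{equation}
Then (H1) holds with $p_\ta=(-1,0)$, $p_\tr=(1,0)$ and $\beta=2$. The other folds, at $m_\mp=(4\mp\sqrt{21})/5$, are jump points of heights about $-2.06$ and $-1.07$. Both returns pass through the first of them and land on the left branch below $z_\ta=(-1.3,\Pi(-1.3))$. By Cauchy--Schwarz, $J\geq\Pi(-1.3)^2/0.3>8$. On $[1,m_+]$ we have $|\Pi'|\le8$ and $|g|\geq\frac32$, so $I<6$. Since $g$ is strictly decreasing, (H2) holds for every compact interval in $(\Pi(m_+),0)$.

The primitive $t(x)$ of $-1/\Pi$ is single-valued on the upper half-plane. The residues at $-1,1,2$ are $\frac19,0,-\frac19$, so $\Im t(\infty)=\pi/9$ if $t$ is real on $(-1,1)$. Below the first singularity, $x_0$ maps each horizontal line of positive height to an orbit from $-1$ to $1$. Such an orbit cannot meet the real axis, so $t(x_0(t))=t$ there. A singularity exists by Picard's theorem, and it can only lie at $t(\infty)$. Hence the classical Li\'enard system $\nu=0$ satisfies (b) with $\tau=\pi/9$. For small $\nu>0$, (a) holds with $\tau=\Im t(-\frac12+i\nu)$.

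\subsection{Describing the dynamics along regular orbits}\label{sec:reg}

A quantity is \emph{moderate} if it is $O(\epsilon^{-K})$ for some $K$, and it is $\Oi$ if it is $O(\epsilon^K)$ for every $K$. All estimates are uniform for $|\lambda|\le\lambda_0$, where $\lambda_0=o(1)$ is arbitrary. We write $z\wedge z'=\det(z,z')$.

Let $X=(\tilde f,\epsilon\tilde g)$ be real holomorphic vector fields with $(\tilde f,\tilde g)\to(f,g)$ locally uniformly on $\mathcal O$ as $\epsilon\to0$, and let $\varphi^t$ be their flows. We use two kinds of \emph{entry segments}. A \emph{fast} one is a compact analytic arc $\iota(u)=(\xi(u),u)$ off $S$ whose points have regular singular orbits ending at $p_\ta$. The \emph{slow} one is $\iota(u)=z_\ta+(u,0)$, $|u|\le\rho$, with $\rho$ small.

After passing $p_\ta$, the trajectory of $\iota(u)$ reaches $\Sigma=\{x=x_0(0)\}$ at a time $T_X(u)$ and a height $W_X(u)$. Put $L_X=\int_0^{T_X}\dv X\,\rmd t$. Liouville's formula gives
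\begin{equation}\label{Liouville}
\partial_uW_X=e^{L_X}\,\frac{X(\iota)\wedge\iota'}{\tilde f(x_0(0),W_X)} .
\end{equation}

\begin{lemma}\label{flow}
The following hold uniformly in $u$.
\begin{enumerate}
\item[(i)] The trajectory converges to its singular orbit, $T_X=O(1/\epsilon)$, and $\epsilon L_X$ tends to the integral of $f_x\,\rmd y/g$ over the slow segments.
\item[(ii)] Along the trajectory, $\rmD\varphi^{t_2-t_1}$ is moderate for $0\le t_1\le t_2\le T_X+O(1)$.
\item[(iii)] For a fast entry segment, $\epsilon\,\partial_uT_X\to-1/g$ and $\epsilon\,\partial_uL_X\to-f_x/g$, evaluated at the first landing point.
\item[(iv)] For the slow entry segment, $\partial_\lambda W_X\to-(f_\lambda/f_y)(p_\ta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Away from jump points, use continuous dependence and Tikhonov's theorem. Near a jump point $(x_p,y_p)$ we may assume $f_{xx},f_y,g>0$. Along trajectories,
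\begin{equation}\label{fdot}
\tfrac{\rmd}{\rmd t}\tilde f=\tilde f_x\tilde f+\epsilon\tilde f_y\tilde g,\qquad \tilde f_y\tilde g\geq c>0 .
\end{equation}
Once the trajectory has followed a compact piece of the attracting branch in this neighbourhood, \eqref{fdot} gives $\tilde f\ge c'\epsilon$, and this persists until it exits. So $x$ and $y$ increase. For any $\rho'>0$ the trajectory follows the branch up to height $y_p-\rho'$. If it reaches height $y_p+\rho'$, it exits in bounded time. The time in between is $O(\rho'/\epsilon)$. This proves (i).

(ii) Near a jump point, \eqref{fdot} gives $\tilde f_x\le\frac{\rmd}{\rmd t}\log\tilde f$. Elsewhere $\tilde f_x<0$, except during a bounded time. Hence $\int_{t_1}^{t_2}\dv X\le C\log(1/\epsilon)$. Also $|X|\geq c\epsilon$. Write a solution of the variational equation as $\eta_1X+\eta_2X^\perp/|X|^2$. Then $\dot\eta_2=(\dv X)\eta_2$ and $\dot\eta_1=O(|\eta_2|/|X|^2)$, which gives (ii).

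(iii) Let $Q(z)$ be the integral of $\psi=1$ or $\psi=\dv X$ from $z$ to $\Sigma$. In a thin neighbourhood of the first attracting branch, trajectories solve $\epsilon\,\rmd x/\rmd y=\tilde f/\tilde g$. A variation of $x$ at height $y_1$ therefore decays like $e^{-c|y-y_1|/\epsilon}$. Writing $\rmd t=\rmd y/(\epsilon\tilde g)$, and using (ii) for the rest of the trajectory, we get $Q_x=O(1)$ near the landing point. From $X\cdot\nabla Q=-\psi$ we obtain $\epsilon Q_y=-\psi/\tilde g+O(|\tilde f|)$ there. For fixed large $t_1$ we have $\partial_u\varphi^{t_1}(\iota(u))=(O(1),1+O(\epsilon))$, and the integral up to time $t_1$ has bounded derivative. Let $\epsilon\to0$ and then $t_1\to\infty$.

(iv) Let $\kappa=(f_\lambda/f_y)(p_\ta)$ and $\omega=X\wedge(\partial_\lambda z+(0,\kappa))$ along the trajectory $z(t)$. On $\Sigma$ we have $\partial_\lambda W_X+\kappa=\omega/\tilde f$. Moreover
\[
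\dot\omega=(\dv X)\,\omega+\epsilon\psi,\qquad \psi=\tilde f(\tilde g_\lambda-\kappa\tilde g_y)-\tilde g(\tilde f_\lambda-\kappa\tilde f_y),
\]
and $\psi=O(\rho')+o(1)$ in the $\rho'$-ball about $p_\ta$. Up to an exponentially small initial term, $\omega(T_X)$ is the integral of $\psi$ against $\epsilon\exp(\int_t^{T_X}\dv X)\,\rmd t$.

Let $[t_1,t_2]$ be the time spent in the ball. By \eqref{fdot},
\[
c\epsilon\int_{t_1}^{t_2}e^{\int_t^{t_2}\tilde f_x}\rmd t\le\tilde f(t_2),\qquad e^{\int_{t_2}^{T_X}\tilde f_x}=(1+o(1))\frac{\tilde f(T_X)}{\tilde f(t_2)} .
\]
So $[t_1,t_2]$ has mass bounded independently of $\rho'$. The mass after $t_2$ is $O(\epsilon)$, and the mass before $t_1$ is exponentially small. Hence $\omega(T_X)=O(\rho')+o(1)$ for every $\rho'$.
\end{proof}

The lemma also applies to $-X$, with $p_\tr$ and a point $z_\tr$ of the repelling branch in place of $p_\ta$ and $z_\ta$.

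\section{Canard explosion in discrete time}\label{sec:disc}

Put $c_i=\sum_ja_{ij}$ and
\[
B_j=\sum_ib_ie^{2\pi\mathrm i jc_i},
\]
where $\mathrm i$ is the imaginary unit. A \emph{revolution} is the part of an orbit between consecutive passages along the connection. Closeness of sets is measured in the Hausdorff distance.

\begin{theorem}\label{main}
Assume (H1)--(H3), and let $(\epsilon,h)\to(0,0)$ along any sequence with $h\log\epsilon\to0$. There are an integer $k\geq1$ and numbers $\lambda_c\to0$ and $\Lambda\geq0$ with the following properties. In case (a), $k$ is the least positive integer with $B_k\neq0$, and it is at most the number of stages. In case (b), $k$ depends only on the method and on $n$. We have
\[
\Lambda\le e^{-2\pi(\tau-o(1))/h},\qquad\text{and}\qquad \Lambda\geq e^{-2\pi k(\tau+o(1))/h}\quad\text{if }\epsilon=O(h).
\]
For each $s$ in the interior of $\mathcal I$ the following hold once $\epsilon$ and $h$ are small.
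\begin{enumerate}
\item[(T1)] Let $\limsup h/\epsilon<2\pi\tau/I(s)$ and $\lambda=\lambda_c+\sigma e^{-(I(s)+o(1))/\epsilon}$. Then $F$ has an invariant closed curve that converges to $\Gamma_\sigma(s)$. It attracts any given compact subset of $\mathcal B$.
\item[(T2)] Let $\liminf h/\epsilon>2\pi k\tau/I(s)$. Then for no choice of $\lambda\to0$ do compact connected sets $C=F(C)$ converge to $\Gamma_+(s)$ or $\Gamma_-(s)$.

If $|\lambda-\lambda_c|\le\Lambda/8$, then for every sequence $(\sigma_j,s_j)_{j\in\mathbb Z}$ with $s_j\in\mathcal I$ and $s_j\le s$ there is an orbit whose $j$-th revolution is $o(1)$-close to $\Gamma_{\sigma_j}(s_j)$, uniformly in $j$ and in the sequence. In particular, $F$ has a compact invariant set of positive topological entropy.
\item[(T3)] Let $k=1$, $h/\epsilon\to2\pi\tau/I(s)$ and $\lambda=\lambda_c+\mu\Lambda$ with fixed $|\mu|<1$. Choose the initial point according to any fixed probability density on $\mathcal B$, and count revolutions from the first passage after $z_\ta$. For each $N$, with probability tending to one, the first $N$ revolutions are $o(1)$-close to cycles $\Gamma_{\sigma_1}(s),\dots,\Gamma_{\sigma_N}(s)$. The signs converge in law to independent random variables with
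\[
\mathbb P(\sigma_j=+)=\frac12+\frac1\pi\arcsin\mu .
\]
\end{enumerate}
\end{theorem}

We have $B_1=1$ for the explicit and implicit Euler methods and the trapezoidal rule, $B_1=-1$ for the midpoint rules, and $B_1=-\frac13$ for the classical fourth-order method. In case (a) all of them have $k=1$, so (T1) and (T2) meet at the same threshold. The condition $h\log\epsilon\to0$ admits every power law $h=\epsilon^p$, $p>0$. We shall use it in the forms $\epsilon^{-1}=e^{o(1/h)}$ and $e^{-c/h}=\Oi$.

\subsection{Interpolation of the map}\label{sec:interp}

We use backward error analysis in the following form; see \cite{BG94} and \cite[Theorem IX.7.5 and the proof of Theorem IX.7.6]{HLW06}. For each compact subset of $\mathcal O$ there is $C$ such that, for $CNh\le1$, the truncated modified field $X=V+hV_2+\dots+h^{N-1}V_N$ satisfies
\[
|X-V|\le Ch,\qquad |F-\varphi^h|\le Ch(CNh)^N
\]
on that set. These bounds are uniform for complex $|\epsilon|\le1$. The second components of the $V_j$ vanish at $\epsilon=0$, so the second component of $X-V$ is $O(\epsilon h)$ by the Schwarz lemma.

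Take $N=\lceil(|\log\epsilon|/h)^{1/2}\rceil$. Then $Nh\to0$ and $N/|\log\epsilon|\to\infty$. Thus $X$ is as in Section~\ref{sec:reg}, and
\begin{equation}\label{BEA}
F^{\pm1}=\varphi^{\pm h}+h\,\Oi\quad\text{locally uniformly on }\mathcal O,
\end{equation}
where $F^{-1}$ is the inverse close to the identity. This error is still far larger than the effects we study, so we also need an exact interpolation. The next lemma is a variant of Lazutkin's summation lemma.

\begin{lemma}\label{sum}
Let $\mathcal Q=(t_-,t_+)+i(\eta_-,\eta_+)$ with $t_+-t_-\geq2h$. There is a linear operator $\mathcal S$ taking bounded holomorphic functions on $\mathcal Q$ to holomorphic functions on $\mathcal Q\cup(\mathcal Q+h)$ such that $\mathcal S\psi(t+h)-\mathcal S\psi(t)=\psi(t)$ and
\[
\|\mathcal S\psi\|_\infty\le\frac Ch\Big((t_+-t_-)\|\psi\|_\infty+\int_{\eta_-}^{\eta_+}\sup_{\Im t=\eta}|\psi(t)|\,\rmd\eta\Big).
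\]
If $\mathcal Q$ is symmetric about the real axis, $\mathcal S$ preserves reality.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function of $\Re t$ that rises from $0$ to $1$ on $[t_-+\frac h4,t_-+\frac{3h}4]$, with derivative $O(1/h)$. Extend $\chi\psi$ by zero to the left and $(1-\chi)\psi$ by zero to the right. Put
\[
\mathcal S\psi(t)=\sum_{j\geq1}(\chi\psi)(t-jh)-\sum_{j\geq0}((1-\chi)\psi)(t+jh)-\frac1h\iint_{\mathcal Q}\cot\frac{\pi(t-u)}h\,(\psi\,\bar\partial\chi)(u)\,\rmd^2u .
\]
The two sums together solve the difference equation, and the integral is $h$-periodic. Both parts have $\bar\partial$-derivative $\sum_{j\in\mathbb Z}(\psi\bar\partial\chi)(t+jh)$, so $\mathcal S\psi$ is holomorphic. The estimate follows from $|\cot(\pi t/h)|\le C(1+h/\operatorname{dist}(t,h\mathbb Z))$.
\end{proof}

\begin{lemma}\label{interp}
\begin{enumerate}
\item[(i)] Let $\mathcal Q$ be a fixed rectangle centred at $0$ and $Z\subset\mathbb C^2$ a bounded open set. Suppose the layer flow is defined in $\mathcal O$ on a neighbourhood of $\overline{\mathcal Q}\times\overline Z$. Then there is a map $\Phi^t(z)=\varphi^t(z)+\Oi$ on $\mathcal Q\times Z$, holomorphic in $(t,z,\lambda)$ and real for real arguments, with $F\circ\Phi^t=\Phi^{t+h}$.
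\item[(ii)] Let $z(t)$, $0\le t\le C/\epsilon$, be a possibly complex trajectory of $X$ in a compact subset of $\mathcal O$, with moderate linearized flow as in Lemma~\ref{flow}(ii). There is $K$ such that, for initial points and parameters within $\epsilon^K$ of those of $z$, the orbits of $F$ and $\varphi^h$ stay within $\epsilon^2$ of $z(jh)$ and differ from each other by $\Oi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{BEA}, the function $R(t,z)=\varphi^{-t-h}(F(\varphi^t(z)))-z$ and its $z$-derivative are $h\,\Oi$. Since $\|\mathcal S\|=O(1/h)$, the equation $\omega=\mathcal S[R(\cdot,z+\omega(\cdot))]$ has a solution $\omega=\Oi$ by contraction. Set $\Phi^t(z)=\varphi^t(z+\omega(t))$.

(ii) Let $\eta_j$ be the deviation of either orbit from $z(jh)$, and let $\lambda'$ be the change of parameter. Then
\[
\eta_{j+1}=\rmD\varphi^h(z(jh))\eta_j+h\big(O(|\eta_j|^2+|\lambda'|)+\Oi\big).
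\]
Variation of constants gives $|\eta_j|\le\epsilon^{-K_0}(|\eta_0|+|\lambda'|+\max_{l<j}|\eta_l|^2+\Oi)$ for some $K_0$. For large $K$, induction yields $|\eta_j|\le2\epsilon^{-K_0}(|\eta_0|+|\lambda'|)+\Oi$. The same bound holds from any intermediate time. By Cauchy's estimate, the nearby trajectories of $X$ therefore have moderate linearized flow. Applying the bound to them, with $\eta_0=\lambda'=0$, proves the last claim.
\end{proof}

We apply (i) near $\Sigma$ and near the entry segments, with $\mathcal Q$ a square of half-side $3r_0$, where $r_0<\tau/4$ is small. Near $z_\ta$ and $z_\tr$ the layer field is small, and we take $\mathcal Q$ of half-height $\tau+1$. In each case we extend $\Phi$ by $\Phi^{t+jh}=F^j\circ\Phi^t$, $j\in\mathbb Z$.

Part (ii) applies along the trajectories of Lemma~\ref{flow}. It also applies along their images under $\varphi^{i\eta}$, as long as this map and its inverse have bounded derivatives, because it commutes with the real flow.

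\subsection{Transition maps}\label{sec:trans}

Near the point $(x_0(0),0)$ we use the chart $G(\theta,v)=\Phi^\theta(x_0(0),v)$. In this chart $F$ is the translation $(\theta,v)\mapsto(\theta+h,v)$. We call $\theta\bmod h$ the \emph{phase}.

\begin{proposition}\label{trans}
For each entry segment there are functions $T(\theta,u)$ and $W(\theta,u)$, $h$-periodic in $\theta$, such that
\begin{equation}\label{TW}
\Phi^{\theta+T(\theta,u)}(\iota(u))=G(\theta,W(\theta,u))\qquad\text{for }|\Re\theta|<2r_0 .
\end{equation}
They are holomorphic for $|\Im\theta|<2r_0$ and for $(u,\lambda)$ within $\epsilon^K$ of their real ranges, and
\[
T=T_X+\Oi,\qquad W=W_X+\Oi,\qquad \partial_uW=(1+\Oi)\,\partial_uW_X .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{interp}, $G^{-1}(\Phi^{t+T_X}(\iota(u)))=(t,W_X)+\Oi$. Setting the first component equal to $\theta$ determines $t$ uniquely. This gives $T$ and $W$, and uniqueness gives periodicity. Taking Jacobians in \eqref{TW},
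\[
(1+\partial_\theta T)\det\rmD_{(t,u)}(\Phi^t\circ\iota)=\partial_uW\,\det\rmD G .
\]
The same identity holds for $\varphi$, $T_X$ and $W_X$. The determinants for $\Phi$ and $\varphi$ agree up to a factor $1+\Oi$. Indeed, the initial determinant has modulus at least $c\epsilon$, and each of the $O(1/(\epsilon h))$ steps contributes a factor $1+h\,\Oi$.
\end{proof}

By Cauchy's estimate, the three relations may be differentiated in $\theta$, $u$ and $\lambda$. If further entry segments require a narrower strip, this has no effect on what follows.

Choose $s_2<s_1<\min\mathcal I$ so that (H2) still holds down to $s_2$, and put $z_\tr=q(s_1)$. Let $v^\ta(\theta)$ be the function $W(\theta,0)$ for the slow entry segment at $z_\ta$. Let $v^\tr(\theta)$ be the corresponding function for $z_\tr$ in reversed time. Their graphs are the attracting and the repelling slow manifold of $F$ in the chart $G$.

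The arc $\iota_\sigma(y)=q(y)+(\sigma\rho,0)$ is a fast entry segment in both time directions. This gives functions $T^\pm_\sigma$ and $W^\pm_\sigma$ with
\[
\Phi^{\theta\pm T^\pm_\sigma(\theta,y)}(\iota_\sigma(y))=G(\theta,W^\pm_\sigma(\theta,y)).
\]

\begin{lemma}\label{expo}
For every fast entry segment in $\mathcal B$, the function $W-v^\ta$ and its first derivatives are bounded by $e^{-(J-o(1))/\epsilon}$. For real $\theta$ and $y$ in a fixed neighbourhood of $\mathcal I$, the function $E_\sigma=W^-_\sigma-v^\tr$ satisfies
\begin{equation}\label{E}
E_\sigma=\sigma e^{-(I(y)+o(1))/\epsilon},\qquad \epsilon\,\frac{\partial_yE_\sigma}{E_\sigma}\to-I'(y),\qquad\frac{\partial_\theta E_\sigma}{E_\sigma}=\Oi .
\end{equation}
\end{lemma}

\begin{proof}
Let $W^\ta(\theta,u')$ be the function $W$ of the slow entry segment. A trajectory starting in $\mathcal B$ crosses this segment. The chart $(t,u')\mapsto\Phi^t(z_\ta+(u',0))$ has a moderate inverse derivative. So by Lemma~\ref{interp} the orbit of $F$ passes through this chart, with $u'$ in the domain of $W^\ta$. Hence $W(\theta,u)=W^\ta(\theta,u')$. By \eqref{Liouville}, Lemma~\ref{flow}(i) and Proposition~\ref{trans}, $|\partial_{u'}W^\ta|\le e^{-(J-o(1))/\epsilon}$. This holds on the complex domain, so Cauchy's estimate completes the first claim.

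In reversed time, the same argument bounds $E_\sigma(\cdot,s_2)$ and its $\theta$-derivative by $e^{-(I(s_1)-o(1))/\epsilon}$. By \eqref{Liouville}, $\partial_yE_\sigma=\sigma e^{-(I(y)+o(1))/\epsilon}$. By Lemma~\ref{flow}(iii) and Proposition~\ref{trans}, $\log|\partial_yE_\sigma|$ has $y$-derivative $-(I'(y)+o(1))/\epsilon$ and $\theta$-derivative $\Oi$. Now integrate from $s_2$ to $y$. Since $I'<0$, the integral is concentrated at its upper end and dominates the initial value. This gives \eqref{E}.
\end{proof}

\subsection{Splitting of the slow manifolds}\label{sec:split}

Put $d(\theta,\lambda)=v^\ta(\theta)-v^\tr(\theta)$. Lemma~\ref{flow} and Proposition~\ref{trans} give
\begin{equation}\label{dlambda}
d(\theta,0)=o(1),\qquad\partial_\lambda d=\beta+o(1),\qquad\partial_\lambda\partial_\theta d=\Oi .
\end{equation}
Hence there is a unique small $\lambda_c$, tending to zero, at which $d$ has mean zero in $\theta$. Write
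\[
d_c(\theta)=d(\theta,\lambda_c)=\sum_{j\neq0}d_je^{2\pi ij\theta/h},\qquad A=2\max_j|d_j|,\qquad\Lambda=A/\beta .
\]

\begin{proposition}\label{split}
\begin{enumerate}
\item[(P1)] For $|\Im\theta|\le r_0$ we have $|d_c(\theta)|\le e^{-2\pi(\tau-|\Im\theta|-o(1))/h}$.
\item[(P2)] If $\epsilon=O(h)$, then $A\geq e^{-2\pi k(\tau+o(1))/h}$, with $k$ as in Theorem~\ref{main}.
\end{enumerate}
\end{proposition}

Let $\lambda=\lambda_c$ in this section and the next. We first continue the slow manifolds in complex time. Put $\gamma^\ta(t)=(x^\ta(t),y^\ta(t))=\Phi^{t+T_X}(z_\ta)$. For small $\delta_0>0$, (H3) shows that $x_0$ is holomorphic on
\[
\mathcal R=\{|\Im t|<\tau\}\cup\{\Re t<0,\ |\Im t|<\tau+\delta_0\},
\]
with $(x_0,0,0)\in\mathcal O$.

For $\Re t\le-C$ with $C$ large, the real trajectory of $z_\ta$ is close to $S$. There the maps $\varphi^{i\eta}$, $|\eta|\le\tau+1$, move points little and have bounded derivatives. For $\Re t\geq-C$ we use continuous dependence. So Lemma~\ref{interp}(ii) applies along horizontal lines in $\mathcal R$, and
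\begin{equation}\label{outer}
\gamma^\ta(t)\to(x_0(t),0),\qquad\dot y^\ta=O(\epsilon),\qquad\text{locally uniformly on }\mathcal R .
\end{equation}
The same holds on $-\mathcal R$ for the curve $\gamma^\tr$ obtained from $z_\tr$ in reversed time. Since $x_0'\neq0$, both curves are locally graphs $y=\phi^{\ta,\tr}(x)$ with slope $O(\epsilon)$.

Let $H(x,y)=y-\phi^\tr(x)$ and $\Delta(t)=H(\gamma^\ta(t))$. The function $H\circ F$ vanishes where $H$ does. Therefore
\begin{equation}\label{Delta}
\Delta(t+h)=(1+\varrho(t))\Delta(t),
\end{equation}
where $1+\varrho(t)$ is the mean of $\partial_y(H\circ F)$ over the segment from $(x^\ta,\phi^\tr(x^\ta))$ to $\gamma^\ta(t)$. Thus $\varrho$ is holomorphic, and it is $O(\epsilon h)$ on compact subsets of $|\Im t|<\tau$. On any vertical band of width $4h$ on which \eqref{Delta} holds, we define
\begin{equation}\label{p}
m=\exp\mathcal S\log(1+\varrho),\qquad p=\Delta/m .
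\end{equation}
Then $p$ is $h$-periodic, and we write $p=\sum_jp_je^{2\pi ijt/h}$.

In the chart $G$ we have $\gamma^\ta(t)=G(\theta,v^\ta(\theta))$, where $\theta-t$ is periodic and $\Oi$. The function $H\circ G$ vanishes at $v=v^\tr(\theta)$ and has $v$-derivative $1+o(1)$. Hence
\begin{equation}\label{compare}
\Delta(t)=(1+o(1))\,d_c(\theta).
\end{equation}

\begin{proof}[Proof of (P1)]
Fix a small $\delta>0$ and use the band $|\Re t|<2h$, $|\Im t|<\tau-\delta$. By Lemma~\ref{sum}, $m=1+O(\epsilon)$. So $p$ is bounded, and $|p_j|\le Ce^{-2\pi|j|(\tau-\delta)/h}$. Since $d_c$ has a real zero, so has $p$, and therefore $|p_0|\le\sum_{j\ne0}|p_j|$. It follows that $|p(t)|\le Ce^{-2\pi(\tau-\delta-|\Im t|)/h}$ for $|\Im t|\le2r_0$. Now use \eqref{compare} and let $\delta\to0$.
\end{proof}

\subsection{Dynamics in the scaling chart}\label{sec:scaling}

To prove (P2) we follow both curves to within $O(h)$ of the singularity. Assume $\epsilon=O(h)$, so that $\epsilon\log(1/h)\to0$. Replace $x$ by the coordinate $w$ defined by
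\[
x=x_0(i\tau+w),\qquad w\text{ small},\quad|\arg w+\tfrac\pi2|<0.9\pi .
\]
Put $\alpha=1$ in case (a). In case (b) put $\alpha=1/(n-1)$; then $x$ is asymptotic to a constant multiple of $w^{-\alpha}$. In both cases $g=O(|w|^{-\alpha})$. The velocity $\hat f=f(x,y,\lambda)/f(x,0,0)$ of $w$ satisfies $|\hat f-1|+|\hat f_w|=O(|y|+|\lambda|)$.

Let $|w|/h$ be large. The stages, which for implicit methods are obtained by contraction, differ from $(w,y)$ by $O(h)$ in $w$ and by $O(\epsilon h|w|^{-\alpha})$ in $y$. So $F$ has the form
\[
\tilde w=w+h\,\mathsf f(w,y),\qquad\tilde y=y+\epsilon h\,\mathsf g(w,y),
\]
with $\mathsf f-\hat f=O(h/|w|)$ and $\mathsf g=O(|w|^{-\alpha})$. For $y=o(1)$, Cauchy's estimate on a slightly smaller sector gives
\begin{equation}\label{bounds}
\begin{gathered}
\mathsf f=1+o(1)+O(h/|w|),\qquad\mathsf f_w=o(1)+O(h/|w|^2),\qquad\mathsf f_y=O(1),\\
|\mathsf g|+|\mathsf g_y|+|w\,\mathsf g_w|=O(|w|^{-\alpha}).
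\end{gathered}
\end{equation}
The inverse map obeys the same bounds, up to signs. In the scaling chart $w=h\zeta$ the stage equations have a limit, and
\[
\mathsf f(h\zeta,y)\to\mathsf f_0(\zeta),\qquad h^\alpha\mathsf g(h\zeta,y)\to\mathsf g_0(\zeta)
\]
locally uniformly. The limits are given explicitly in the proof of Lemma~\ref{nonzero}. Put $P_0(\zeta)=\zeta+\mathsf f_0(\zeta)$.

Let $\ell(w)=-\Im w-\frac12\Re w$. For small $\delta$ and large $M$ consider the triangle
\[
\mathcal W^\ta=\{\ell(w)>Mh,\ \ \Im w-\tfrac12\Re w>-\delta,\ \ \Re w>-2\delta\},
\]
and its mirror image $\mathcal W^\tr$ in the imaginary axis. On the part of $\mathcal W^\ta$ with $\Re w<-\delta/2$, \eqref{outer} represents $\gamma^\ta$ as a graph $y=\phi^\ta(w)$. Its time parameter there is $t=\mathcal A(w)=i\tau+w+o(1)$.

\begin{lemma}\label{extend}
For large fixed $M$, the functions $\phi^\ta$ and $\mathcal A$ extend holomorphically to $\mathcal W^\ta$. The graph remains invariant, $\mathcal A(\tilde w)=\mathcal A(w)+h$, and
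\[
\phi^\ta=o(1),\qquad|(\phi^\ta)'|\le C\epsilon\,\ell^{-\alpha},\qquad\mathcal A'=1+o(1)+O(h/\ell).
\]
The symmetric statement holds for $\phi^\tr$ on $\mathcal W^\tr$.
\end{lemma}

\begin{proof}
Write $\phi=\phi^\ta$. We extend to the right in steps of $h/2$, assuming the bounds on the part already constructed. For a new point $\tilde w$, the disc $|w-\tilde w+h|\le h/10$ lies in that part, and $\ell(w)\geq\ell(\tilde w)+h/3$ on it. By \eqref{bounds} and $|w|\geq\ell/2$, the equation $w+h\mathsf f(w,\phi(w))=\tilde w$ has a unique solution in the disc, by contraction. This defines the extension. Along the graph,
\begin{align}
\frac{\rmd\tilde w}{\rmd w}&=1+o(h)+O(h^2\ell^{-2})+O(\epsilon h\,\ell^{-\alpha}),\label{base}\\
\phi'(\tilde w)\frac{\rmd\tilde w}{\rmd w}&=(1+\epsilon h\,\mathsf g_y)\,\phi'(w)+\epsilon h\,\mathsf g_w .\label{slope}
\end{align}
The backward orbit $w_j$ of a point $w$ reaches the initial region in $O(1/h)$ steps, and $\ell_j:=\ell(w_j)\geq\ell(w)+jh/3$. Hence
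\[
\sum h^2\ell_j^{-2}=O(h/\ell),\qquad\sum\epsilon h\,\ell_j^{-\alpha}=O(\epsilon\log(1/h)),\qquad\sum h\,\ell_j^{-1-\alpha}=O(\ell^{-\alpha}).
\]
By the first two sums, every product of consecutive factors \eqref{base} is $1+o(1)+O(h/\ell)$. This gives the bound on $\mathcal A'$. The second sum also bounds the change of $\phi$. Iterating \eqref{slope} and using the third sum gives $|\phi'|\le C\epsilon\ell^{-\alpha}$. The inductive constant enters only through the term $O(\epsilon\log(1/h))$, so the new constant does not depend on it, and the induction closes.
\end{proof}

By Montel's theorem, $h^\alpha\epsilon^{-1}(\phi^{\ta,\tr})'(h\zeta)$ and $\mathcal A'(h\zeta)$ have limits $\Psi^{\ta,\tr}$ and $\mathcal A_0'$ along subsequences. They satisfy
\[
(\Psi\circ P_0)P_0'=\Psi+\mathsf g_0',\qquad\mathcal A_0\circ P_0=\mathcal A_0+1 .
\]
Together with the bounds of Lemma~\ref{extend}, these equations determine the limits:
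\begin{equation}\label{Psi}
\Psi^\ta=\sum_{j\geq1}(\mathsf g_0\circ P_0^{-j})',\qquad\Psi^\tr=-\sum_{j\geq0}(\mathsf g_0\circ P_0^{j})',\qquad\mathcal A_0'=\lim_{j\to\infty}(P_0^{-j})' .
\end{equation}
So the whole sequence converges. In a sector about the negative imaginary axis, $\mathcal E=(\Psi^\ta-\Psi^\tr)/\mathcal A_0'$ is $P_0$-invariant and tends to zero at infinity. Consequently
\[
\mathcal E=\sum_{j\geq1}e_j\,e^{-2\pi ij\mathcal A_0}.
\]
We define $k$ as the least $j$ with $e_j\neq0$.

\begin{lemma}\label{nonzero}
The function $\mathcal E$ does not vanish identically, and $k$ is as described in Theorem~\ref{main}.
\end{lemma}

\begin{proof}
\emph{Case (a).} Here $\mathsf f_0=1$ and $\mathsf g_0=r_*\sum_lb_l/(\zeta+c_l)$, where $r_*\neq0$ is the limit of $wg$. For $\Im\zeta<0$,
\[
\mathcal E=-r_*\sum_l\frac{\pi^2b_l}{\sin^2\pi(\zeta+c_l)}=4\pi^2r_*\sum_{j\geq1}j\,\overline{B_j}\,e^{-2\pi ij\zeta}.
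\]
Suppose that $B_j=0$ for all $j$ up to the number of stages. Group the stages by the value of $e^{2\pi ic_l}$. By the Vandermonde determinant, the weights of each group sum to zero. This contradicts $\sum b_l=1$.

\emph{Case (b).} Let $\xi$ be the constant multiple of $h^\alpha x$ for which the limiting layer equation is $\xi'=-\xi^n$, so that $(n-1)\xi^{n-1}=1/\zeta$. In this variable $P_0$ is the Runge--Kutta map with step $1$ for that equation. As the method is explicit, it is a polynomial $P(\xi)=\xi-\xi^n+\cdots$. The function $\mathsf g_0$ is a non-zero multiple of the polynomial $U(\xi)=\sum_lb_l\xi_l=\xi+\cdots$, where the $\xi_l$ are the stages. Both $P$ and $U$ have real coefficients and commute with multiplication by $(n-1)$-th roots of unity.

By \eqref{Psi}, the forms $\Psi^\tr\rmd\zeta$ and $\Psi^\ta\rmd\zeta$ are, up to a common constant,
\[
-\sum_{j\geq0}\rmd(U\circ P^j)\qquad\text{and}\qquad\sum_{j\geq1}\rmd(U\circ P^{-j}).
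\]
These series define forms of size $O(|\xi|^{1-n})|\rmd\xi|$ on each attracting, respectively repelling, petal of the parabolic point $0$; see \cite[\S10]{Mi06} for the petals. The rotations and complex conjugation permute the $2(n-1)$ overlaps of adjacent petals transitively. So $k$ depends only on the method and on $n$.

Suppose $\mathcal E\equiv0$. Then the forms agree on all overlaps and glue to a meromorphic form near $0$. Its coefficient is a function of $\xi^{n-1}$. Since $n\geq3$ there is no residue, and the form has a meromorphic primitive $\Upsilon$. It satisfies
\begin{equation}\label{coh}
\Upsilon\circ P-\Upsilon=U+\mathrm{const}.
\end{equation}
The function $\Upsilon$ has a pole at $0$, because otherwise the left side would be $O(\xi^n)$.

Let $\mathcal U$ be the Fatou component of $P$ that contains one of the attracting petals. Equation \eqref{coh} extends $\Upsilon$ from this petal to a holomorphic function $\hat\Upsilon$ on $\mathcal U$. By a theorem of Roesch and Yin \cite{RY22}, every bounded Fatou component of a polynomial that is not eventually a Siegel disc is a Jordan domain. Thus $\mathcal U$ is locally connected at $0$, and $\hat\Upsilon=\Upsilon$ at all points of $\mathcal U$ close to $0$.

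On $\overline{\mathcal U}$ the map $P$ is conjugate to a Blaschke product of degree at least two, and $0$ corresponds to its parabolic fixed point. So there are points $\xi_*\in\partial\mathcal U\setminus\{0\}$, arbitrarily close to $0$, with $P^j(\xi_*)=0$ for some $j$. As $\xi\to\xi_*$ within $\mathcal U$ we have $\hat\Upsilon(P^j\xi)\to\infty$, and hence $\Upsilon(\xi)=\hat\Upsilon(\xi)\to\infty$ by \eqref{coh}. This is impossible, because $\Upsilon$ is holomorphic in a punctured disc about $0$.
\end{proof}

\begin{proof}[Proof of (P2)]
Let $t_1=\mathcal A(-2iMh)$, and normalize $\mathcal A_0(-2iM)=0$. Lemma~\ref{extend} gives $t_1=i\tau+o(1)$. Use \eqref{p} on the band
\[
|\Re(t-t_1)|<2h,\qquad-h<\Im t<\Im t_1+h .
\]
Below height $\tau-\delta/4$ we can use \eqref{outer}. Since $\mathcal A'$ is close to $1$, the part above height $\tau-\delta/2$ and its translate by $h$ correspond to points of $\mathcal W^\ta\cap\mathcal W^\tr$ in a narrow cone about the negative imaginary axis. There $|w|$ is comparable to $\Im(t_1-t)+Mh$, and
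\[
\partial_y(H\circ F)=1+\epsilon h\,\mathsf g_y-h\,\mathsf f_y\,(\phi^\tr)'=1+O(\epsilon h|w|^{-\alpha}).
\]
Lemma~\ref{sum} therefore gives $m=1+O(\epsilon\log(1/h))=1+o(1)$ on the whole band.

Consider the segment $t=t_1+h\vartheta$, $0\le\vartheta\le1$. On it, $h\dot m=o(1)$ by Cauchy's estimate, and
\[
h\dot\Delta=h\,\frac{(\phi^\ta)'-(\phi^\tr)'}{\mathcal A'}=\epsilon h^{1-\alpha}\Big(\sum_{j\geq1}e_je^{-2\pi ij\vartheta}+o(1)\Big).
\]
Also $|p|\le|p_0|+\sup|h\dot p|$ on the segment. The mean $p_0$ can be computed on the real axis, so $p_0=o(\epsilon h)$ by (P1) and \eqref{compare}. From $m\dot p=\dot\Delta-p\dot m$ we conclude that $h\dot p$ has the same expansion as $h\dot\Delta$. Taking the Fourier coefficient of index $-k$,
\[
2\pi k\,|p_{-k}|\,e^{2\pi k\Im t_1/h}=\epsilon h^{1-\alpha}(|e_k|+o(1)).
\]
By \eqref{compare}, $\sup_{\mathbb R}|d_c|\geq\frac12|p_{-k}|\geq e^{-2\pi k(\tau+o(1))/h}$. Finally, $|d_j|\le e^{-2\pi|j|r_0/h}$. So a fixed number of modes accounts for at least half of this supremum, and the same lower bound holds for $A$.
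\end{proof}

\subsection{Connecting the charts and proof of the Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The statements about $k$ and $\Lambda$ follow from Lemma~\ref{nonzero} and Proposition~\ref{split}. From now on all variables are real. Fix $J'$ with $\max_{\mathcal I}I<J'<J$.

Each passage of an orbit through the chart $G$ defines a point $(\theta\bmod h,v)$. Suppose that
\begin{equation}\label{exit}
v-v^\tr(\theta)=E_\sigma(\theta,y)
\end{equation}
for some $y$ near $\mathcal I$. Then the orbit lies on the curve $t\mapsto\Phi^t(\iota_\sigma(y))$, and its next revolution is $o(1)$-close to $\Gamma_\sigma(y)$. By \eqref{TW}, the next passage $(\hat\theta,\hat v)$ is given by
\begin{equation}\label{return}
\hat\theta=\theta-T^-_\sigma(\theta,y)-T^+_\sigma(\hat\theta,y),\qquad\hat v=W^+_\sigma(\hat\theta,y).
\end{equation}
Here $\partial_\theta T^\pm_\sigma=\Oi$, and by Lemma~\ref{flow}(iii) and (H2),
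\begin{equation}\label{shear}
\epsilon\,\partial_y(T^-_\sigma+T^+_\sigma)\to\Omega_\sigma(y):=\frac1{g(q(y))}-\frac1{g(q_\sigma(y))}\neq0 .
\end{equation}
By Lemma~\ref{expo}, these returns lie in the band $\mathcal N=\{|v-v^\ta(\theta)|\le e^{-J'/\epsilon}\}$. So do the first passages after $z_\ta$ of orbits from a compact subset of $\mathcal B$, since such a set is covered by finitely many charts $\Phi^t(\iota(u))$.

\medskip\noindent\emph{(T1).}
By (P1), Cauchy's estimate and the hypothesis on $h/\epsilon$, we have $|d_c|+|d_c'|=|\lambda-\lambda_c|\,\Oi$. So \eqref{dlambda} gives $d=(\beta+o(1))(\lambda-\lambda_c)$ and $\partial_\theta d=d\cdot\Oi$. By \eqref{E}, every point of $\mathcal N$ satisfies \eqref{exit} for a unique $y=s+o(1)$.

We therefore obtain a return map of the annulus $(\mathbb R/h\mathbb Z)\times\mathcal I$ into itself. It is given by the first equation of \eqref{return} and by
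\[
E_\sigma(\hat\theta,\hat y)=d(\hat\theta)+(W^+_\sigma-v^\ta)(\hat\theta,y).
\]
By Lemma~\ref{expo} and \eqref{shear}, its derivative is
\[
\frac{\partial(\hat\theta,\hat y)}{\partial(\theta,y)}=\begin{pmatrix}1+\Oi&O(1/\epsilon)\\ \Oi&\Oi\end{pmatrix}.
\]
Hence it maps periodic graphs $y=Y(\theta)$ with Lipschitz constant at most $\epsilon^2$ onto graphs with Lipschitz constant $\Oi$. It contracts vertical distances to such graphs by a factor $\Oi$. So there is a unique invariant graph of this kind, and it attracts the annulus.

The orbits through this graph form a compact connected invariant set, because the return times are bounded. Near each of its points, this set is the image of a piece of the graph under an iterate of the diffeomorphism $F$. It is therefore a closed curve. It converges to $\Gamma_\sigma(s)$ and attracts every orbit that enters $\mathcal N$.

\medskip\noindent\emph{(T2).}
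The hypothesis and (P2) give
\begin{equation}\label{Abig}
A\geq e^{-(I(s)-c)/\epsilon}\qquad\text{for some }c>0 .
\end{equation}
Suppose that compact connected sets $C=F(C)$ converge to $\Gamma_\sigma(s)$. Along orbits in $C$, the variable $y$ is strictly monotone near each slow segment, and $x$ is strictly monotone near compact parts of each fast orbit. So these orbits go around $\Gamma_\sigma(s)$ in order, in both time directions. They cross the arc $\iota_\sigma$ at heights $s+o(1)$.

Each point of $C$ in the chart $G$ thus satisfies $v=W^-_\sigma(\theta,y)=W^+_\sigma(\theta,y_-)$ with $y,y_-=s+o(1)$. By Lemma~\ref{expo},
\begin{equation}\label{small}
|d(\theta,\lambda)|\le e^{-(I(s)-o(1))/\epsilon}.
\end{equation}
Every phase occurs in $C$. Indeed, if $\theta_0$ did not occur, the part of $C$ with $\theta_0<\theta<\theta_0+h$ would be a non-empty proper subset that is open and closed in $C$. So \eqref{small} holds for all $\theta$. Averaging and using \eqref{dlambda}, we get the same bound for $|\lambda-\lambda_c|$, and hence for $A$. This contradicts \eqref{Abig}.

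Now let $|\lambda-\lambda_c|\le\Lambda/8$. The function $d_c$ has mean zero, and the mean of $|d_c|$ is at least $A/2$. So it takes values $\geq A/4$ and values $\le-A/4$. By \eqref{dlambda}, $d$ takes values $\geq A/10$ and values $\le-A/10$.

Call a path in $\mathcal N$ \emph{full} if its lifted coordinate $\theta$ ranges over an interval of length exactly $h$. Let $\mathcal N_j$ be the band defined by \eqref{exit} with $\sigma=\sigma_j$ and $|y-s_j|\le\sqrt\epsilon$. By \eqref{E} and \eqref{Abig}, we have $v-v^\tr=o(A)$ on $\mathcal N_j$ and $v-v^\tr=d+o(A)$ on $\mathcal N$. Every full path therefore has a subpath that crosses $\mathcal N_j$ from one boundary to the other.

Along this subpath $y$ changes by $2\sqrt\epsilon$. By \eqref{return} and \eqref{shear}, $\hat\theta$ changes by at least $c/\sqrt\epsilon>h$. So the image contains a full path. By induction every finite itinerary is realized, and by compactness so is every bi-infinite one.

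The orbits with all $s_j=s$ form a compact invariant set. Orbits with different sign sequences separate by a fixed distance, and the return times are bounded. Hence the entropy is positive.

\medskip\noindent\emph{(T3).}
By (P1), $|d_j|\le e^{-2\pi(\tau+(|j|-1)r_0-o(1))/h}$. With (P2) and $k=1$, this shows that the modes $|j|\geq2$ are exponentially smaller than $A$, and that $A=2|d_1|=e^{-(I(s)+o(1))/\epsilon}$. Put $\vartheta=2\pi\theta/h+\arg d_1$.

Call a $C^1$ graph $v=v(\theta)$ over one period \emph{admissible} if $v-v^\ta$ and its derivative are bounded by $e^{-J'/\epsilon}$. On such a graph, \eqref{dlambda} gives
\[
v-v^\tr=A(\mu+\cos\vartheta+o(1)),\qquad\frac{\rmd}{\rmd\vartheta}(v-v^\tr)=-A(\sin\vartheta+o(1)).
\]
Restrict $\vartheta$ to finitely many closed intervals that avoid the zeros of $\sin\vartheta$ and of $\mu+\cos\vartheta$. Their complement can be made to have arbitrarily small measure. On these intervals \eqref{exit} holds with $\sigma=\operatorname{sign}(\mu+\cos\vartheta)$ and $y=s+o(1)$. Differentiating \eqref{exit} and \eqref{return}, and using \eqref{E} and \eqref{shear}, we find
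\[
\frac1\epsilon\frac{\rmd y}{\rmd\vartheta}\to\frac1{I'(s)}\,\frac{\sin\vartheta}{\mu+\cos\vartheta},\qquad h\,\frac{\rmd\hat\vartheta}{\rmd\vartheta}\to-\frac{2\pi\,\Omega_\sigma(s)}{I'(s)}\,\frac{\sin\vartheta}{\mu+\cos\vartheta}
\]
uniformly. The second limit is continuous and non-zero.

Up to a remainder of measure $O(h)$, the intervals therefore split into pieces of length $O(h)$ that are each mapped onto one period. On each piece $\sigma$ is constant, and the derivative is constant up to a factor $1+o(1)$. Each image is admissible, by Lemma~\ref{expo} and $\rmd y/\rmd\hat\theta=O(\epsilon)$.

Thus, if $\vartheta$ is uniformly distributed on an admissible graph, then conditionally on the piece, $\hat\vartheta$ is uniform on an admissible graph up to a factor $1+o(1)$. By induction the first $N$ signs are asymptotically independent. Each equals $+$ with limiting probability
\[
\frac1{2\pi}\,\big|\{\vartheta\in[0,2\pi]:\cos\vartheta>-\mu\}\big|=\frac12+\frac1\pi\arcsin\mu .
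\]

It remains to treat the first passage. By approximation in $L^1$ and a partition of unity, we may assume that the density is continuous and supported in a chart $\Phi^t(\iota(u))$ over a fast entry segment in $\mathcal B$. This chart converges in $C^1$ to a chart of the layer flow. So $t\bmod h$ is asymptotically uniform and independent of $u$, in total variation. For fixed $u$ the first passage lies on the admissible graph $v=W(\theta,u)$, with $\theta+T(\theta,u)\equiv t\pmod h$. Since $\partial_\theta T=\Oi$, its phase is asymptotically uniform.
\end{proof}

\section{Summary and Outlook}\label{sec:out}

For canard explosions generated by a jump connection, a Runge--Kutta method needs $h=O(\epsilon)$. In the pole case with $B_1\neq0$, it reproduces the cycles with $I(s)<2\pi\tau\epsilon/h$ and destroys those with $I(s)>2\pi\tau\epsilon/h$. In their place, a planar system whose flow is incapable of chaos acquires a numerical solution that switches at random between two macroscopically different oscillations. By \eqref{BEA}, the scheme nevertheless agrees with a planar flow to all orders in $\epsilon$. The necessity of $h=O(\epsilon)$ already shows in the explicit Euler discretization of the classical quintic Li\'enard system \eqref{example} with $\nu=0$.

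Several questions remain open. In case (b) we have proved that $k$ is finite but have not computed it, so the threshold is located only up to that factor. The condition $h\log\epsilon\to0$ excludes the limit $\epsilon\to0$ at fixed $h$. Statement (T3) concerns any fixed number of revolutions and does not provide an invariant measure. Finally, we have not treated the Hopf mechanism, which is the one present in the van der Pol equation. There the connection is slow rather than fast, and the obstruction found here does not apply.

\begin{thebibliography}{99}\small
\bibitem{AEK19} L.~Arcidiacono, M.~Engel, C.~Kuehn, Discretized fast-slow systems near pitchfork singularities, \emph{J. Difference Equ. Appl.} 25 (2019).
\bibitem{Ba62} I.~N.~Baker, Permutable power series and regular iteration, \emph{J. Austral. Math. Soc.} 2 (1962).
\bibitem{BG94} G.~Benettin, A.~Giorgilli, On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms, \emph{J. Stat. Phys.} 74 (1994).
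\bibitem{DDR21} P.~De~Maesschalck, F.~Dumortier, R.~Roussarie, \emph{Canard Cycles: From Birth to Transition}, Springer, 2021.
\bibitem{DR96} F.~Dumortier, R.~Roussarie, Canard cycles and center manifolds, \emph{Mem. Amer. Math. Soc.} 121 (1996).
\bibitem{DR07} F.~Dumortier, R.~Roussarie, Canard cycles with two breaking parameters, \emph{Discrete Contin. Dyn. Syst.} 17 (2007).
\bibitem{ER03} A.~El-Rabih, Canards solutions of difference equations with small step size, \emph{J. Difference Equ. Appl.} 9 (2003).
\bibitem{EJ20} M.~Engel, H.~Jard\'on-Kojakhmetov, Extended and symmetric loss of stability for canards in planar fast-slow maps, \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020).
\bibitem{EK19} M.~Engel, C.~Kuehn, Discretized fast-slow systems near transcritical singularities, \emph{Nonlinearity} 32 (2019); arXiv:1806.06561.
\bibitem{EKPS22} M.~Engel, C.~Kuehn, M.~Petrera, Y.~Suris, Discretized fast-slow systems with canards in two dimensions, \emph{J. Nonlinear Sci.} 32 (2022), 19.
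\bibitem{FS96} B.~Fiedler, J.~Scheurle, Discretization of homoclinic orbits, rapid forcing and ``invisible'' chaos, \emph{Mem. Amer. Math. Soc.} 119 (1996).
\bibitem{FS03} A.~Fruchard, R.~Sch\"afke, Bifurcation delay and difference equations, \emph{Nonlinearity} 16 (2003).
\bibitem{Ge99} V.~G.~Gelfreich, A proof of the exponentially small transversality of the separatrices for the standard map, \emph{Comm. Math. Phys.} 201 (1999).
\bibitem{HLW06} E.~Hairer, C.~Lubich, G.~Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.
\bibitem{JK24} S.~Jelbart, C.~Kuehn, Extending discrete geometric singular perturbation theory to non-hyperbolic points, \emph{Nonlinearity} 37 (2024); arXiv:2308.06141.
\bibitem{KS01} M.~Krupa, P.~Szmolyan, Relaxation oscillation and canard explosion, \emph{J. Differential Equations} 174 (2001).
\bibitem{Lu26} H.~Lu, Local maximal-canard threshold shifts under Runge--Kutta discretization: an observable-specific order condition, arXiv:2608.04304 (2026).
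\bibitem{Mi06} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.
\bibitem{NS13} K.~Nipp, D.~Stoffer, \emph{Invariant Manifolds in Discrete and Continuous Dynamical Systems}, EMS, 2013.
\bibitem{RY22} P.~Roesch, Y.~Yin, Bounded critical Fatou components are Jordan domains for polynomials, \emph{Sci. China Math.} 65 (2022); arXiv:0909.4598.
\bibitem{TW12} H.~Takahasi, Q.~Wang, Nonuniformly expanding 1d maps with logarithmic singularities, \emph{Nonlinearity} 25 (2012); arXiv:1106.1707.
\end{thebibliography}

\end{document}
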